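\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ov}{\overline}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\title[Periodic points and uniform expansion]
{Non uniformly expanding periodic points and uniform expansion:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, Oliveira and Pinheiro proved that a local diffeomorphism which is
topologically conjugate to an expanding map, and non uniformly expanding on
its periodic points, is expanding. We deduce this from one estimate on lifted
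paths. The proof is self-contained, works in class $C^1$, and uses neither
invariant measures nor recurrence. Separate elementary arguments give the
companion results on sets with shadowing (in a corrected form for
diffeomorphisms) and Dai's extension of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Uniform expansion is a condition on all the orbits of a map, and one would
like to test it on as few orbits as possible. In dimension one, a theorem of
Ma\~n\'e \cite{Ma85} ties it to the periodic orbits. In any dimension, Alves,
Ara\'ujo and Saussol \cite{AAS} and Cao \cite{Cao} showed that it is enough to
have asymptotic expansion almost everywhere for every invariant probability.
Castro, Oliveira and Pinheiro \cite{COP} then showed that periodic orbits
suffice within the conjugacy class of an expanding map. The purpose of this
note is to prove their theorem directly.

All manifolds are compact, Riemannian and without boundary. For a $C^1$ local
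diffeomorphism $g:M\to M$ we write
$$
\vp(x)=\log\|[Dg(x)]^{-1}\|,\qquad S_n\vp=\sum_{j=0}^{n-1}\vp\circ g^j .
$$
The function $\vp$ is continuous, and the chain rule gives
\begin{equation}\label{chain}
\log\|[Dg^n(x)]^{-1}\|\le S_n\vp(x).
\end{equation}
The map $g$ is \emph{expanding} on an invariant set if there are $C>0$ and
$0<\la<1$ such that $\|[Dg^n]^{-1}\|\le C\la^n$ on that set for all $n\ge1$.
By \eqref{chain} and submultiplicativity, $g$ is expanding on $M$ as soon as
$\max S_n\vp<0$ for one value of $n$.

Following \cite{COP}, $g$ is \emph{non uniformly expanding} (NUE) on a set $X$
if, for some Riemannian metric and some $\eta<0$, we have
$\liminf_n \frac1n S_n\vp(x)\le\eta$ for all $x\in X$. We fix such a metric.
For the set $\Per(g)$ of periodic points the condition reads
\begin{equation}\label{nue}
S_n\vp(p)\le n\eta\qquad\text{whenever } g^n(p)=p .
\end{equation}
Here is the main result of \cite{COP}, where it is stated for $g$ of class
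$C^2$.

\begin{maintheorem}\label{A}
Let $g:M\to M$ be a $C^1$ local diffeomorphism which is topologically
conjugate to a $C^1$ expanding map. If $g$ is NUE on $\Per(g)$, then $g$ is
expanding.
\end{maintheorem}

The original proof combines the theorems of Oseledets and Poincar\'e, Pliss'
lemma, hyperbolic times and Cao's criterion. The shortest earlier route we know
follows Castro \cite{Cas}. It has three stages: expanding maps have the
specification property; hence periodic measures are dense among invariant
ones \cite{Si}, so that $\int\vp\,d\mu\le\eta$ for every invariant probability
$\mu$; and a compactness argument in the space of measures \cite[Lemma 2]{Cao}
turns this into a uniform bound on $S_n\vp$. A third proof comes from Dai's
more general theorem \cite{Dai}, recalled below.

Our proof, in Section \ref{s.endo}, needs none of these tools. Every orbit
segment of large length $n$, \emph{however far apart its ends are}, is followed
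by a periodic orbit of the same period $n$, with an error that decays
exponentially away from the last point. So there is no need to wait for a return,
or to spend additional time producing one, and \eqref{nue} passes to all
orbits with a loss of $o(n)$. The contraction that produces the periodic point
is classical: it is the one Shub \cite{Sh} used on the universal cover. For
$z\mapsto z^2$ it amounts to repeating the first $n$ binary digits. What is new
here is only its use as a complete proof of Theorem \ref{A}.

The remaining sections are independent of Section \ref{s.endo}. They treat the
variants of Theorem \ref{A}, for which we need two more notions from
\cite{COP}.

\begin{definition}[Shadowing by periodic points]
A compact invariant set $\La$ has \emph{shadowing by periodic points} if for
each $\epsilon>0$ there is $\alpha>0$ with the following property. Whenever
$x\in\La$, $n\ge1$ and $d(g^n(x),x)<\alpha$, some $p=g^n(p)\in M$ satisfies
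$d(g^j(p),g^j(x))<\epsilon$ for $0\le j\le n$.
\end{definition}

\begin{definition}[Non uniformly hyperbolic periodic set]
For a diffeomorphism $g$, the set $\Per(g)$ is \emph{non uniformly hyperbolic}
(NUH) if it carries an invariant splitting $E^{cs}\oplus E^{cu}$ such that,
for some metric and some $\eta<0$, both functions
$$
\vp^s=\log\|Dg|_{E^{cs}}\|,\qquad \vp^u=\log\|[Dg|_{E^{cu}}]^{-1}\|
$$
satisfy \eqref{nue}.
\end{definition}

\begin{maintheorem}\label{B}
Let $g$ be a $C^1$ local diffeomorphism and $\La$ a compact invariant set with
shadowing by periodic points. If $g$ is NUE on $\Per(g)$, then $g$ is
expanding on $\La$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Let $g$ be a $C^1$ diffeomorphism such that $\Per(g)$ is NUH, and let $\La$ be
a compact invariant set. Suppose that $\La$ has shadowing by periodic points,
or that $g|_\La$ is topologically conjugate to the restriction of a $C^1$
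diffeomorphism to a locally maximal hyperbolic set.
\begin{enumerate}
\item If $E^{cs}\oplus E^{cu}$ extends to a continuous invariant splitting
over $\La\cup\ov{\Per(g)}$, then $\La$ is hyperbolic.
\item If it extends to a continuous splitting over $\ov{\Per(g)}$, then
$\La\cap\ov{\Per(g)}$ is hyperbolic.
\end{enumerate}
\end{maintheorem}

A dominated splitting of constant dimensions always extends as in (2); see
\cite[Appendix B.1]{BDV}. Theorem \ref{B} is the $C^1$ form of a theorem of
\cite{COP}. Theorem \ref{C} claims less than the statements on diffeomorphisms
in the arXiv version of \cite{COP}. Those assert that all of $\La$ is hyperbolic
in case (2), and do not ask for local maximality. Examples \ref{ex1} and
\ref{ex2} show that neither change can be avoided.

Finally, Dai \cite[Theorem 1(1)]{Dai} removed the conjugacy and shadowing
hypotheses from the expanding case.

\begin{maintheorem}[Dai]\label{D}
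A $C^1$ local diffeomorphism $g$ which is NUE on $\Per(g)$ is expanding on
$\ov{\Per(g)}$.
\end{maintheorem}

His proof adapts the sifting and shadowing method of Liao \cite{Li} and
Ma\~n\'e \cite{Ma87} to the natural extension of $g$. We give a one-page proof
in Section \ref{s.dai}.

\section{The endomorphism case: closing every orbit segment}\label{s.endo}

In this section $f:N\to N$ is a $C^1$ expanding map with constants $C$ and
$\la$. Paths are piecewise $C^1$, and $\ell$ denotes length. Expansion gives
\begin{equation}\label{length}
\ell(\gamma)\le C\la^k\,\ell(f^k\circ\gamma)
\qquad\text{for every path $\gamma$ and every } k\ge1 .
\end{equation}
Since $f^n$ is a local diffeomorphism of a compact manifold, paths can be
lifted by $f^n$.

\begin{lemma}\label{close}
Let $n\ge1$ satisfy $C\la^n\le\frac12$. Suppose that $f^n(x)$ is joined to $x$
by a path of length at most $D$. Then there is $p=f^n(p)$ such that
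$$
d\big(f^{n-k}(x),f^{n-k}(p)\big)\le 2CD\la^k\qquad\text{for } 1\le k\le n .
$$
\end{lemma}

\begin{proof}
Let $\gamma_0$ be the given path, from $x_0=f^n(x)$ to $x_1=x$. Given a path
$\gamma_i$ from $x_i$ to $x_{i+1}$ with $f^n(x_{i+1})=x_i$, let $\gamma_{i+1}$
be its lift by $f^n$ starting at $x_{i+1}$. The end $x_{i+2}$ of this lift
satisfies $f^n(x_{i+2})=x_{i+1}$, so the construction continues. By
\eqref{length}, $\ell(\gamma_i)\le2^{-i}D$. Hence $x_i$ converges to a point
$p$, and $f^n(p)=p$.

The concatenation $\Gamma=\gamma_1\cdots\gamma_i$ joins $x$ to $x_{i+1}$, and
$f^n\circ\Gamma=\gamma_0\cdots\gamma_{i-1}$ has length at most $2D$. By
\eqref{length}, $f^{n-k}\circ\Gamma$ has length at most $2CD\la^k$. Now let
$i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $h:N\to M$ be the conjugacy, so that $h\circ f=g\circ h$, and let
$$
\omega(t)=\sup\{|\vp(h(y))-\vp(h(z))| : d(y,z)\le t\}.
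$$
By uniform continuity, $\omega(t)\to0$ as $t\to0$. Suppose that $N$ is
connected, and let $D$ be its diameter. For large $n$, Lemma \ref{close}
applies to every $x\in N$. The point $h(p)$ is fixed by $g^n$, so \eqref{nue}
gives
\begin{equation}\label{main}
S_n\vp(h(x))\le S_n\vp(h(p))+\sum_{k=1}^n\omega(2CD\la^k)
\le n\eta+\sum_{k=1}^n\omega(2CD\la^k).
\end{equation}
The last sum does not depend on $x$, and it is $o(n)$ because its terms tend
to zero. As $h$ is onto, $\max S_n\vp<0$ for large $n$. Thus $g$ is expanding.

If $N$ has $m>1$ components, let $D$ be the largest of their diameters and
take $n$ divisible by $m!$. Each $x\in f^m(N)$ lies in a periodic component,
which then contains $f^n(x)$. So \eqref{main} holds for these $x$, and
$\max S_{m+n}\vp\le m\max\vp+n\eta+o(n)<0$ for large such $n$.
\end{proof}

\begin{remark}
The proof uses only that $h$ is continuous and onto, so $g$ may be any
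topological factor of $f$ that is a $C^1$ local diffeomorphism. Also,
\eqref{nue} is needed for just one large $n$, determined by $f$, $\eta$ and
$\omega$.
\end{remark}

\section{The diffeomorphism case and the shadowing property}\label{s.diffeo}

When only nearly closed segments can be shadowed, we cut an arbitrary segment
into nearly closed ones and boundedly many single steps. This is the familiar
removal of loops from a walk in a finite graph, as in Karp's work on cycle
means \cite{Ka}.

\begin{lemma}\label{loops}
Let $g:M\to M$ be continuous and let $\La$ have shadowing by periodic points.
Let $\phi$ be a continuous function on $\La\cup\ov{\Per(g)}$ satisfying
\eqref{nue}. Then there is $B$ such that $S_n\phi\le B+n\eta/2$ on $\La$ for
all $n$.
\end{lemma}

\begin{proof}
Put $\psi=\phi-\eta/2$ and $A=\max|\psi|$. The average of $\psi$ on each
periodic orbit is at most $\eta/2<0$. By uniform continuity and shadowing,
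there is $\alpha>0$ such that
$$
x\in\La,\quad d(g^m(x),x)<\alpha\quad\Longrightarrow\quad S_m\psi(x)\le0 .
$$
Partition $\La$ into $K$ cells of diameter less than $\alpha$. We claim that
$S_n\psi(x)\le kA$ if the segment $x,\dots,g^{n-1}(x)$ meets at most $k$ cells.
The lemma then follows with $B=KA$.

The claim is trivial for the empty segment. Otherwise, let $g^m(x)$ be the last
point of the segment in the cell of $x$. Then $S_m\psi(x)\le0$ and
$\psi(g^m(x))\le A$, while the rest of the segment meets at most $k-1$ cells.
Induction on $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma \ref{loops} to $\vp$ and use \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The Anosov closing lemma \cite[Theorem 6.4.15]{KH} gives shadowing by periodic
points for every compact hyperbolic set. If the set is locally maximal and
$\epsilon$ is small, the shadowing orbits lie in the set, so the property is
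preserved by a conjugacy. Thus $\La$ has the property under either hypothesis.

For (1), apply Lemma \ref{loops} to $\vp^s$ and $\vp^u$. (On the invariant,
open and closed subset where a bundle is zero, set the corresponding function
equal to $\eta$.) By the chain rule, for $x\in\La$ both
$\|Dg^n|_{E^{cs}(x)}\|$ and $\|Dg^{-n}|_{E^{cu}(g^n(x))}\|$ are at most
$e^{B+n\eta/2}$. So $\La$ is hyperbolic.

For (2), the extended splitting is invariant by continuity, and shadowing by
periodic points passes to compact invariant subsets. Apply (1) to
$\La\cap\ov{\Per(g)}$.
\end{proof}

\begin{example}[In (2), the set $\La$ need not be hyperbolic]\label{ex1}
Let $V$ be the gradient of the height function on an upright torus, and $g$ its
time-one map. Then $\Per(g)$ consists of four hyperbolic fixed points, so it is
NUH. The two saddles $a,b$ are joined by a flow line. Take $z$ on that line and
put $\La=\{a,b\}\cup\{g^n(z):n\in\mathbb Z\}$. Then $g|_\La$ is conjugate to
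the subshift of $\{0,1\}^{\mathbb Z}$ that forbids the word $10$, which is a
locally maximal hyperbolic subset of a horseshoe. But $\La$ is not hyperbolic,
since $V(z)\ne0$ and $Dg^n(z)V(z)=V(g^n(z))$ is bounded for $n\in\mathbb Z$.

One can also arrange that $\Per(g)=\{a,b\}$, with a dominated splitting into
lines. Remove discs around the source and the sink, and join the two boundary
circles by an annulus in which the flow has one semistable closed orbit, of
irrational period.
\end{example}

\begin{example}[Local maximality is needed]\label{ex2}
Let $\hat\La$ be a Sturmian subshift in the horseshoe of a smooth
diffeomorphism $f$ of $S^2$, and let $\pi:\hat\La\to S^1$ be its factor map
onto an irrational rotation $R$. Let $g=f\times R$ and let $\La$ be the graph
of $\pi$. Then $g|_\La$ is conjugate to $f|_{\hat\La}$, and $\La$ has the
continuous invariant splitting $E^s\oplus(E^u\oplus TS^1)$. The hypothesis on
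periodic points holds because $g$ has none. But $Dg$ is isometric on $TS^1$,
so $\La$ is not hyperbolic.
\end{example}

\section{On a theorem of X. Dai}\label{s.dai}

As in \cite{Li,Ma87,Dai}, we close up a cycle of orbit segments ending at
hyperbolic times \cite{ABV}. The simplification lies in the choice of the
cycle. We cut a single periodic orbit at all its hyperbolic times, and then
remove loops until boundedly many pieces remain.

\begin{proof}[Proof of Theorem \ref{D}]
We may assume the metric smooth, since a $C^0$-small change of it changes
$\vp$ little. Put $c=-\eta/4$, $\psi=\vp+2c$ and $A=\max|\psi|$. By
\eqref{nue},
\begin{equation}\label{nue2}
S_T\psi(q)\le-2cT\qquad\text{whenever } g^T(q)=q .
\end{equation}
Choose $r>0$ so small that closed balls of radius $r$ are convex and the
following holds for every $x$. The inverse branch $G_x$ of $g$ taking $g(x)$
to $x$ is defined on $\ov B(g(x),r)$, and $|\psi-\psi(x)|\le c$ on its image.
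Then $G_x$ has Lipschitz constant at most $e^{\vp(x)+c}=e^{\psi(x)-c}$.
Partition $M$ into $K$ cells of diameter at most $(1-e^{-c})r$.

Call an orbit segment from $x$ to $g^t(x)$ a \emph{block} of length $t\ge1$ if
$$
S_t\psi(x)\ge-A\qquad\text{and}\qquad
\sum_{j=i}^{t-1}\psi(g^j(x))\le0\quad\text{for } 0\le i<t .
$$
A \emph{cycle} is a finite cyclic sequence of blocks, each ending in the cell
where the next one begins.

\smallskip
\emph{Step 1: a cycle of at most $K$ blocks has total length $T\le KA/c$.}
Consider one block. By downward induction on $i$, the composition
$G_{g^i(x)}\circ\dots\circ G_{g^{t-1}(x)}$ is defined on $\ov B(g^t(x),r)$, has
Lipschitz constant at most $e^{-c}$, and takes values in
$\ov B(g^i(x),e^{-c}r)$. For $i=0$ this last ball lies in the closed ball of
radius $r$ about the end of the preceding block. Composing around the cycle,
we get a contraction of a closed ball into itself. Its fixed point $q$
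satisfies $g^T(q)=q$, and the values of $\psi$ along its orbit differ by at
most $c$ from the corresponding values along the blocks. By \eqref{nue2},
$$
-2cT\ge S_T\psi(q)\ge-KA-cT ,
$$
which is the claim.

\smallskip
\emph{Step 2: every periodic orbit is a cycle of blocks.}
Let $(p_j)_{j\in\mathbb Z}$ be a periodic orbit, and define $s_0=0$ and
$s_{j+1}=s_j+\psi(p_j)$. Call $b$ a \emph{record} if $s_b\le s_j$ for all
$j<b$. By \eqref{nue2}, $s_j\to+\infty$ as $j\to-\infty$, so records exist.
Their set is invariant under translation by the period. Let $a<b$ be
consecutive records. Then $s_{b-1}\ge s_a$, since otherwise the minimum of $s$
on $[a,b-1]$ would give a record between them. Hence $s_b-s_a\ge-A$. Since $b$
is a record, the segment from $p_a$ to $p_b$ is a block. The blocks in one
period form a cycle.

\smallskip
\emph{Step 3: the gaps between records are bounded.}
Fix one block of this cycle. If two blocks begin in the same cell, the cycle
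splits there into two shorter cycles, and we keep the one containing the fixed
block. Repeating this, we reach a cycle of at most $K$ blocks. By Step 1, the
fixed block has length at most $L=KA/c$.

So for each $n\ge1$ there is a record $b\in[n,n+L]$, and
$$
S_n\psi(p_0)=s_n\le s_b+LA\le s_0+LA=LA .
$$
By \eqref{chain}, $\|[Dg^n]^{-1}\|\le e^{LA}e^{-2cn}$ on $\Per(g)$, and by
continuity on $\ov{\Per(g)}$.
\end{proof}

\end{document}
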